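\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\tilt}{\mathrm{tilt}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CI}{\mathcal I}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\tB}{\widetilde{\mathcal B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
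\numberwithin{equation}{section}

\begin{document}

\title[The affine realization theorem]{A short proof of the affine realization theorem for tilted Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Yu attach to each tilted Bruhat interval a Richardson variety in the affine flag variety. They prove that, as a stratified variety, it does not depend on the choices made. We give a short proof of their theorem, in all Lie types and over every field.

The isomorphisms come from a $\BP^1$-fibration that embeds two Richardson varieties with the same image. This replaces the Deodhar decomposition and the seminormality of Richardson varieties. Tilted intervals are identified with affine Bruhat intervals by counting the steps of a maximal chain. This replaces Schremmer's criterion for the affine Bruhat order.
\end{abstract}

\maketitle

\section*{Introduction}

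\subsection{Richardson varieties and tilted Bruhat intervals}
Let $G$ be a split connected reductive group with Weyl group $W_0$. A Bruhat interval $[u,v]$ in $W_0$ has a geometric counterpart, the Richardson variety $\CB_{u,v}\subseteq G/B$, which has one stratum for each subinterval. In quantum Schubert calculus, saturated Bruhat chains give way to shortest paths in the quantum Bruhat graph. The vertices on the shortest paths from $u$ to $v$ form the tilted Bruhat interval $[u,v]_{\tilt}$ of Brenti--Fomin--Postnikov \cite{BFP}. Geometric counterparts of these intervals were found by Gao--Gao--Gao \cite{GGG26} in type $A$. He--Yu \cite{HY26} gave a different construction, which works in every type.

\subsection{The affine realization theorem}
Write $\ell(u,v)$ and $\wt(u,v)$ for the length and the weight of a shortest path from $u$ to $v$. The construction of He--Yu involves two choices. One is an element $x\in W_0$ such that $u$ lies on a shortest path from $x$ to $v$. The other is an element $\mu$ of the coroot lattice with $\<\mu,\beta\>\ge 3\ell(w_0)+3$ for all positive roots $\beta$, where $w_0$ is the longest element of $W_0$. Put
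\[
w_{\mu,x}(z)=z\,t^{-(\mu+\wt(x,z))}x^{-1}\qquad(z\in W_0),
\]
and let $\CT^{\mu,x}_{u,v}$ be the affine Richardson variety with endpoints $w_{\mu,x}(u)$ and $w_{\mu,x}(v)$. The principal result of \cite{HY26}, stated there as the first theorem of the introduction, is the following.

\begin{thmintro}[He--Yu]\label{thm:main}
Let $u,v\in W_0$. Over any field, $\CT^{\mu,x}_{u,v}$ is an irreducible projective variety, and the following hold.
\begin{enumerate}
\item It has dimension $\ell(u,v)$, and $w_{\mu,x}$ labels its Richardson strata bijectively by the subintervals of $[u,v]_{\tilt}$.
\item The varieties obtained from any two choices of $(\mu,x)$ are isomorphic, by an isomorphism that matches strata with the same label.
\item If $u\le v$, then $\CT^{\mu,x}_{u,v}\cong\CB_{u,v}$, again matching strata with the same label.
\end{enumerate}
\end{thmintro}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. We do not revisit the applications in \cite{HY26} to $R$-polynomials, total positivity and quantum cohomology.

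\subsection{The two steps of the proof}
We keep the plan of \cite{HY26}. First the tilted interval is identified with an affine Bruhat interval. Then different models are compared by a length-additive right multiplication. We change the proofs of both steps.

For the first step, \cite{HY26} uses Schremmer's description of the affine Bruhat order \cite[Theorem~4.2]{Sch24}, together with a regularity estimate for all elements of the affine interval. We use the length formula instead. It shows that each step of a maximal chain either follows an edge of the quantum Bruhat graph or stays at the same vertex. The chain has only $\ell(u,v)$ steps in which to get from $u$ to $v$, so it never stays.

For the second step, \cite{HY26} extends the Marsh--Rietsch parametrization \cite{MR04} of Deodhar cells to loop groups and uses it to show that a certain morphism is bijective. The morphism is then an isomorphism because its target is seminormal. Seminormality is taken from \cite{Kum17} in characteristic zero and from Frobenius splitting \cite{KS14} in positive characteristic.

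We need none of these results. For a simple reflection $s$, consider the $\BP^1$-fibration of the affine flag variety attached to $s$. If a Bruhat interval contains no pair $\{z,zs\}$, then over each standard chart its Richardson variety lies in the zero section or in the section at infinity. So the fibration restricts to a closed immersion on it. The two varieties to be compared have the same image, and are therefore isomorphic. The argument is the same in all characteristics.

The results that we quote are background for both proofs: Postnikov's lemma that $\wt(u,v)$ is well defined, basic properties of the Bruhat order, and the standard facts on affine flag varieties stated in \S\ref{sec:affine-flag}.

\subsection{Earlier work}
The link between affine Bruhat covers and the quantum Bruhat graph is due to Lam--Shimozono \cite[\S4]{LS10}, who treated superregular elements. Our tight presentations are Schremmer's length positive elements in another notation. Lemmas~\ref{lem:length} and~\ref{lem:cover} are known from \cite[\S2 and Proposition~4.5]{Sch24}, and we prove them directly.

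The comparison of \emph{open} Richardson varieties in Lemma~\ref{lem:image} is the classical rank-one step behind the recursion for $R$-polynomials \cite{KL79,Deod85}. Projections of Richardson varieties to partial flag varieties, and the fact that different intervals can have the same projection, were studied by Knutson--Lam--Speyer \cite{KLS14}. See also \cite[Theorem~5.8]{CMY24} for a family of projections isomorphic to products of projective lines. What we add to this picture is Lemma~\ref{lem:embedding}, which treats the whole closed variety at once.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:intervals} identifies the intervals. Section~\ref{sec:varieties} compares the varieties and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reductive groups}\label{sec:groups}
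Let $k$ be a field. As in \cite{HY26}, we take $G$ to be split, simple and simply connected over $k$. For a general split connected reductive group, one passes to the simply connected cover of the derived group and takes the product over its simple factors.

All varieties below are reduced and come by base change from the prime field. As the prime field is perfect, they remain reduced over $\bar k$. Points and set-theoretic statements refer to $\bar k$.

Fix opposite Borel subgroups $B$ and $B^-=TU^-$, where $T=B\cap B^-$ is a split maximal torus and $U^-$ is the unipotent radical. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system, $Q^\vee$ the coroot lattice, and $2\rho$ the sum of the positive roots. Put $\chi(\gamma)=0$ for $\gamma\in\Phi^+$ and $\chi(\gamma)=1$ for $\gamma\in\Phi^-$, so that $\ell(a)=\sum_{\beta\in\Phi^+}\chi(a\beta)$ for $a\in W_0$. For $u\le v$, the Richardson variety $\CB_{u,v}$ is the closure of $\CB^\circ_{u,v}=(B^-\dot uB/B)\cap(B\dot vB/B)$ in $G/B$.

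\subsection{The quantum Bruhat graph}\label{sec:qbg}
This is a directed graph on $W_0$. For $a\in W_0$ and $\beta\in\Phi^+$, it has an edge $a\to as_\beta$ of weight $0$ if $\ell(as_\beta)=\ell(a)+1$. It has an edge $a\to as_\beta$ of weight $\beta^\vee$ if $\ell(as_\beta)=\ell(a)+1-\<\beta^\vee,2\rho\>$. Weights are added along paths. Summing over edges, we see that a path $p$ from $u$ to $v$ has
\begin{equation}\label{eq:path}
\ell(v)-\ell(u)+\<\wt(p),2\rho\>
\end{equation}
edges. Since $a\to as$ is an edge for every simple reflection $s$, the distance $\ell(u,v)$ from $u$ to $v$ is at most $\ell(w_0)$. By \cite[Lemma~1]{Pos05}, the weight of a shortest path from $u$ to $v$ depends only on $u$ and $v$. It is denoted by $\wt(u,v)$.

The \emph{tilted Bruhat interval} $[u,v]_{\tilt}$ consists of the vertices on the shortest paths from $u$ to $v$. We write $u'\le_{u,v}v'$ if one of these paths reaches $u'$ no later than $v'$. Such pairs $(u',v')$ index the \emph{subintervals}. By \eqref{eq:path}, these definitions agree with the ones given in terms of weights in \cite{HY26}.

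If $u\le v$, then \eqref{eq:path} shows that the shortest paths are those of weight $0$, that is, the maximal chains of $[u,v]$. In this case $[u,v]_{\tilt}=[u,v]$ as posets, and $\wt(u,z)=0$ for all $z\in[u,v]$.

\begin{lemma}\label{lem:edge}
Let $a\in W_0$ and $\beta\in\Phi^+$, and let $n\ge\chi(a\beta)$ be an integer. Then
\[
\ell(as_\beta)-\ell(a)+n\<\beta^\vee,2\rho\>\ge1.
\]
If equality holds, then $a\to as_\beta$ is an edge of weight $n\beta^\vee$.
\end{lemma}

\begin{proof}
If $n=0$, then $as_\beta>a$ and both claims are clear. Let $n\ge1$. The positive roots that $s_\beta$ keeps positive are permuted by $s_\beta$, so together they contribute $0$ to $\<\beta^\vee,2\rho\>$. Each of the other $\ell(s_\beta)$ positive roots contributes at least $1$, and $\beta$ contributes $2$. Hence $\<\beta^\vee,2\rho\>>\ell(s_\beta)\ge\ell(a)-\ell(as_\beta)$ (cf.\ \cite[Lemma~4.3]{BFP}). This gives the inequality. Equality forces $n=1$, and is then the definition of an edge of weight $\beta^\vee$.
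\end{proof}

\section{Tilted intervals as affine Bruhat intervals}\label{sec:intervals}

\subsection{Lengths and covers in the affine Weyl group}
The affine roots are $\gamma+m\delta$ with $\gamma\in\Phi$ and $m\in\BZ$. Such a root is positive if $m\ge\chi(\gamma)$. The group $W_{\aff}=Q^\vee\rtimes W_0$ acts on them, fixing $\delta$, with
\[
t^\lambda(\gamma)=\gamma+\<\lambda,\gamma\>\delta,
\qquad s_{\gamma+m\delta}=t^{m\gamma^\vee}s_\gamma.
\]
Recall that $\ell(w)$ is the number of pairs $\pm\tg$ of affine roots whose signs are changed by $w$, and that $ws_{\tg}>w$ exactly when $\tg$ and $w\tg$ have the same sign. The Bruhat order is graded by $\ell$, and the covers of $w$ are the elements $ws_{\tg}$ of length $\ell(w)+1$.

A \emph{presentation} of $w\in W_{\aff}$ is a triple $(a,\lambda,b)\in W_0\times Q^\vee\times W_0$ with $w=at^{-\lambda}b^{-1}$. We do not require $\lambda$ to be dominant. Put
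\[
L(a,\lambda,b)=\ell(a)+\<\lambda,2\rho\>-\ell(b),
\]
and call the presentation \emph{tight} if $L(a,\lambda,b)=\ell(w)$. Given a presentation, each pair of opposite affine roots has exactly one member $\tg=b\beta+m\delta$ with $\beta\in\Phi^+$, and
\begin{equation}\label{eq:action}
w(b\beta+m\delta)=a\beta+n\delta,\qquad n=m-\<\lambda,\beta\>.
\end{equation}

\begin{lemma}\label{lem:length}
Every presentation $(a,\lambda,b)$ of $w$ satisfies $L(a,\lambda,b)\le\ell(w)$. If $\<\lambda,\beta\>\ge2$ for all $\beta\in\Phi^+$, then $(a,\lambda,b)$ is tight, and $w$ has no other tight presentation.
\end{lemma}

\begin{proof}
In \eqref{eq:action}, the root $b\beta+m\delta$ is positive exactly for $m\ge\chi(b\beta)$. Its image is positive exactly for $m\ge\<\lambda,\beta\>+\chi(a\beta)$. Thus
\[
\ell(w)=\sum_{\beta\in\Phi^+}\bigl|\<\lambda,\beta\>+\chi(a\beta)-\chi(b\beta)\bigr|.
\]
Without the absolute values, the sum is $L(a,\lambda,b)$. This gives the inequality, with equality exactly when no term is negative. No term is negative if all $\<\lambda,\beta\>\ge2$. Any other presentation is $(ac,c^{-1}\lambda,bc)$ with $1\ne c\in W_0$. Its term for a root $\beta\in\Phi^+$ with $c\beta\in\Phi^-$ is at most $-2+1$, so it is not tight.
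\end{proof}

\begin{lemma}\label{lem:cover}
Let $(a,\lambda,b)$ be a tight presentation of $w$, and let $w'$ cover $w$. Then $w'$ has a tight presentation of one of the following forms:
\begin{enumerate}[(i)]
\item $(a',\lambda+\xi,b)$, where $a\to a'$ is an edge of weight $\xi$;
\item $(a,\lambda',b')$, with the same first entry $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w'=ws_{\tg}=s_{w\tg}w$, where $\tg=b\beta+m\delta$ and $w\tg=a\beta+n\delta$ are as in \eqref{eq:action}. Expanding $s_{w\tg}w$ and $ws_{\tg}$ gives two presentations of $w'$:
\[
P_1=(as_\beta,\ \lambda+n\beta^\vee,\ b),
\qquad
P_2=(a,\ \lambda-m\beta^\vee,\ bs_\beta).
\]
By Lemma~\ref{lem:length}, $L(P_i)\le\ell(w')=\ell(w)+1$. Since $w'>w$, the roots $\tg$ and $w\tg$ have the same sign.

If both are positive, then $n\ge\chi(a\beta)$, and Lemma~\ref{lem:edge} gives
\[
L(P_1)-\ell(w)=\ell(as_\beta)-\ell(a)+n\<\beta^\vee,2\rho\>\ge1.
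\]
So equality holds, and $P_1$ is tight and of form (i).

If both are negative, then $-\tg=bs_\beta(\beta)-m\delta$ is positive. Lemma~\ref{lem:edge}, applied to $bs_\beta$, $\beta$ and $-m$, gives
\[
L(P_2)-\ell(w)=\ell(b)-\ell(bs_\beta)-m\<\beta^\vee,2\rho\>\ge1.
\]
So $P_2$ is tight, and it is of form (ii).
\end{proof}

\subsection{The realization map}\label{sec:realization}
Fix $u,v\in W_0$. Call $\lambda\in Q^\vee$ \emph{deep} if $\<\lambda+\wt(u,z),\beta\>\ge2$ for all $z\in[u,v]_{\tilt}$ and $\beta\in\Phi^+$. For deep $\lambda$ and arbitrary $x\in W_0$, define
\[
\psi_{\lambda,x}(z)=z\,t^{-(\lambda+\wt(u,z))}x^{-1}\qquad(z\in[u,v]_{\tilt}).
\]
By Lemma~\ref{lem:length} and \eqref{eq:path},
\begin{equation}\label{eq:psi-length}
\ell(\psi_{\lambda,x}(z))=\ell(u,z)+\ell(u)+\<\lambda,2\rho\>-\ell(x).
\end{equation}

These maps include those of Theorem~\ref{thm:main}. Indeed, let $(\mu,x)$ be as in the introduction and let $z\in[u,v]_{\tilt}$. Some shortest path from $x$ to $v$ passes through $u$ and then $z$, so $\wt(x,z)=\wt(x,u)+\wt(u,z)$. Hence
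\begin{equation}\label{eq:compare}
w_{\mu,x}(z)=\psi_{\lambda,x}(z),\qquad\text{where }\lambda=\mu+\wt(x,u).
\end{equation}
To see that this $\lambda$ is deep, note that $\<\wt(x,z),2\rho\>\le2\ell(w_0)$ by \eqref{eq:path}. So $\wt(x,z)$ is a sum of at most $\ell(w_0)$ simple coroots. As Cartan integers are at least $-3$, the pairing of $\mu+\wt(x,z)$ with each simple root is at least $3$.

\begin{proposition}\label{prop:interval}
Let $\lambda$ be deep and let $x\in W_0$. Then $\psi=\psi_{\lambda,x}$ is an isomorphism of posets from $[u,v]_{\tilt}$ onto the Bruhat interval $[\psi(u),\psi(v)]$, which has length $\ell(u,v)$.
\end{proposition}

\begin{proof}
The map $\psi$ is injective, because $\psi(z)$ has image $zx^{-1}$ in $W_0$. So it is enough to show that the maximal chains of $[\psi(u),\psi(v)]$ are exactly the images of the shortest paths from $u$ to $v$. Put $r=\ell(u,v)$. By \eqref{eq:psi-length}, $\ell(\psi(v))-\ell(\psi(u))=r$.

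Let $z\to zs_\beta$ be an edge of weight $n\beta^\vee$ on a shortest path. Then $\psi(zs_\beta)=s_{z\beta+n\delta}\,\psi(z)$, and the length goes up by one by \eqref{eq:psi-length}. Thus the image of the path is a maximal chain from $\psi(u)$ to $\psi(v)$.

Conversely, let $\psi(u)=c_0<c_1<\dots<c_r=\psi(v)$ be a maximal chain. Start from the tight presentation $(u,\lambda,x)$ of $c_0$ and apply Lemma~\ref{lem:cover} $r$ times. This gives a tight presentation of each $c_j$, with first entry $a_j$ say. By the uniqueness in Lemma~\ref{lem:length}, $a_r=v$. The sequence $u=a_0,a_1,\dots,a_r=v$ follows an edge at each step of form (i), and stays in place at each step of form (ii). No path from $u$ to $v$ has fewer than $r$ edges, so every step is of form (i). Hence the $a_j$ form a shortest path, and the presentation of $c_j$ is $(a_j,\lambda+\wt(u,a_j),x)$. That is, $c_j=\psi(a_j)$.
\end{proof}

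\section{Comparison of the affine models}\label{sec:varieties}

\subsection{The affine flag variety}\label{sec:affine-flag}
Let $LG$ be the loop group, with $LG(k)=G(k((\epsilon)))$. Let $\CI$ be the preimage of $B$ in $G[[\epsilon]]$ under $\epsilon\mapsto0$. Let $\CU^-$ be the preimage of $U^-$ in $G[\epsilon^{-1}]$ under $\epsilon^{-1}\mapsto0$, and put $\CI^-=T\CU^-$. We lift $t^\lambda$ to $\lambda(\epsilon)$, so each $z\in W_{\aff}$ has a lift $\dot z$, well defined up to $T$. The affine root subgroups satisfy $\dot zU_{\tg}\dot z^{-1}=U_{z\tg}$. They lie in $\CI$ for positive $\tg$ and in $\CU^-$ for negative $\tg$.

In the affine flag variety $\tB=LG/\CI$, put
\[
C_z=\CI\dot z\CI/\CI,\qquad
C^z=\CI^-\dot z\CI/\CI,\qquad
\Omega_z=\dot z\,\CU^-\CI/\CI.
\]
Let $\tB^\circ_{w,w'}=C^w\cap C_{w'}$, and let $\tB_{w,w'}$ be its closure. We use two groups of standard facts.

\smallskip
(a) \emph{Richardson varieties.} Each of the families $(C_z)$ and $(C^z)$ partitions $\tB$. For $w\le w'$, the variety $\tB_{w,w'}$ is projective and irreducible of dimension $\ell(w')-\ell(w)$, and
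\begin{equation}\label{eq:strata}
\tB_{w,w'}=\bigsqcup_{w\le w_1\le w_2\le w'}\tB^\circ_{w_1,w_2}.
\end{equation}
See \cite[\S2.2]{BH21} for Kac--Moody flag varieties, and \cite[9.h]{PR08} for the comparison with $\tB$. The same facts are the starting point of \cite[\S3.1]{HY26}.

\smallskip
(b) \emph{Minimal parahoric subgroups.} Let $s$ be a simple reflection of $W_{\aff}$, with simple root $\ta$ and parahoric subgroup $\CP=\CI\sqcup\CI\dot s\CI$. Then $\CP/\CI\cong\BP^1$. With $0=\CI/\CI$ and $\infty=\dot s\CI/\CI$, we have
\begin{equation}\label{eq:line}
\BP^1\setminus\{\infty\}=U_{-\ta}\cdot0,
\qquad
\BP^1\setminus\{0\}=U_{\ta}\cdot\infty.
\end{equation}
Put $N=\CU^-\cap\dot s\,\CU^-\dot s^{-1}$. Multiplication $N\times\CP\to LG$ is an open immersion \cite[Theorem~2.3.1]{dCHL18}, and the translates $O_z=\dot zN\CP/\CP$ of this big cell, for $z\in W_{\aff}$, cover $LG/\CP$. So the projection $\pi\colon\tB\to LG/\CP$ is trivialized over $O_z\cong N$ by
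\begin{equation}\label{eq:chart}
N\times\BP^1\xrightarrow{\ \sim\ }\pi^{-1}(O_z),\qquad(n,p)\longmapsto\dot znp.
\end{equation}

\subsection{Right translation of Richardson varieties}
The following statement is \cite[Theorem~3.3]{HY26}.

\begin{theorem}\label{thm:translation}
Let $w\le w'$ and $y$ be elements of $W_{\aff}$ such that $\ell(zy)=\ell(z)+\ell(y)$ for all $z\in[w,w']$. Then there is a $k$-isomorphism $\tB_{w,w'}\to\tB_{wy,w'y}$ that maps each stratum $\tB^\circ_{w_1,w_2}$ onto $\tB^\circ_{w_1y,w_2y}$.
\end{theorem}

We derive it from three short lemmas. The first is the usual contraction of a big cell to its center.

\begin{lemma}\label{lem:big-cell}
If $\tB_{w,w'}$ meets $\Omega_z$, then $z\in[w,w']$.
\end{lemma}

\begin{proof}
The loop rotations $\epsilon\mapsto c\epsilon$ preserve $\CI$, $\CI^-$ and every coset $T\dot y$ with $y\in W_{\aff}$. Hence the closed set $Y=\dot z^{-1}\tB_{w,w'}$ is stable under them, and also under $T$. Suppose $g\CI\in Y$ with $g\in\CU^-$. Letting $c\to\infty$ gives $g_0\CI\in Y$, where $g_0\in U^-$ is the value of $g$ at $\epsilon^{-1}=0$. The $T$-conjugates of $g_0$ have $1$ in their closure, so $\CI/\CI\in Y$. Thus $\tB_{w,w'}$ contains the point $\dot z\CI$ of $\tB^\circ_{z,z}$, and $z\in[w,w']$ by \eqref{eq:strata}.
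\end{proof}

In the next two lemmas, $s$ and $\pi$ are as in (b).

\begin{lemma}\label{lem:embedding}
If $[w,w']$ contains no pair $\{z,zs\}$, then $\pi$ restricts to a closed immersion on $\tB_{w,w'}$.
\end{lemma}

\begin{proof}
The claim can be checked over $\bar k$ and over each open set $O_z$. Both $N$ and $\dot s^{-1}N\dot s$ lie in $\CU^-$. So by \eqref{eq:line}, in the chart \eqref{eq:chart} we have
\[
N\times(\BP^1\setminus\{\infty\})\subseteq\Omega_z,
\qquad
N\times(\BP^1\setminus\{0\})\subseteq\Omega_{zs}.
\]
By Lemma~\ref{lem:big-cell}, $\tB_{w,w'}$ misses $\Omega_z$ or $\Omega_{zs}$. Being reduced, $\tB_{w,w'}\cap\pi^{-1}(O_z)$ is therefore a closed subscheme of $N\times\{\infty\}$ or of $N\times\{0\}$. Each of these sections maps isomorphically onto $O_z$.
\end{proof}

\begin{lemma}\label{lem:image}
If $w_1<w_1s$ and $w_2<w_2s$, then $\pi(\tB^\circ_{w_1,w_2})=\pi(\tB^\circ_{w_1s,w_2s})$.
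\end{lemma}

\begin{proof}
Let $F$ be a fiber of $\pi$ that meets one of the two varieties. Then $F$ is an $\CI$-translate of $\dot w_2\BP^1$ and an $\CI^-$-translate of $\dot w_1\BP^1$. The roots $w_2\ta$ and $w_1\ta$ are positive, so \eqref{eq:line} gives
\[
\dot w_2(\BP^1\setminus\{0\})\subseteq C_{w_2s},
\qquad
\dot w_1(\BP^1\setminus\{\infty\})\subseteq C^{w_1}.
\]
Thus $F$ has one point $p$ in $C_{w_2}$, and its other points are in $C_{w_2s}$. Likewise $F$ has one point $q$ in $C^{w_1s}$, and its other points are in $C^{w_1}$. So $F$ meets $C^{w_1}\cap C_{w_2}$ if and only if $p\ne q$, and the same is true for $C^{w_1s}\cap C_{w_2s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translation}]
We prove the theorem together with the equality $[wy,w'y]=[w,w']y$. By induction along a reduced word for $y$, we may assume that $y=s$ is a simple reflection.

The equality follows from the lifting property \cite[Proposition~2.2.7]{BB05}, as in \cite[Lemma~3.2]{HY26}. This property says that if $c\le d$, $c<cs$ and $ds<d$, then $cs\le d$ and $c\le ds$. In particular, $z\mapsto zs$ is an order isomorphism from $\{z\mid z<zs\}$ onto $\{z\mid zs<z\}$. It remains to see that $cs<c$ for every $c\in[ws,w's]$. Otherwise lifting gives $c\le w'$, so $ws\in[w,w']$. This contradicts the hypothesis, since $(ws)s<ws$.

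So $zs>z$ throughout $[w,w']$, and $zs<z$ throughout $[ws,w's]$. By Lemma~\ref{lem:embedding}, the $k$-morphism $\pi$ embeds both $\tB_{w,w'}$ and $\tB_{ws,w's}$ as reduced closed subschemes of $LG/\CP$. By \eqref{eq:strata} and Lemma~\ref{lem:image}, the two images coincide, stratum by stratum. The first embedding followed by the inverse of the second is the required isomorphism.
\end{proof}

\begin{remark}
For $y=s$ and $z\in[w,w']$, the isomorphism is given over $O_z$ by $\dot zn\CI\mapsto\dot zn\dot s\CI$. For general $y$, it therefore sends $g\CI$ to a point of $g\CI\dot y\CI/\CI$. So its inverse is the convolution projection used in \cite{HY26}.
\end{remark}

\subsection{Independence of the choices}
Fix $u,v\in W_0$. For deep $\lambda$ and any $x\in W_0$, put
\[
X_{\lambda,x}=\tB_{\psi_{\lambda,x}(u),\,\psi_{\lambda,x}(v)}.
\]
By \eqref{eq:compare}, every $\CT^{\mu,x}_{u,v}$ is of this form. We prove the theorem for all the $X_{\lambda,x}$.

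\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Proposition~\ref{prop:interval} and (a), the variety $X_{\lambda,x}$ is projective and irreducible of dimension $\ell(u,v)$. Its strata are the varieties $\tB^\circ_{\psi_{\lambda,x}(u'),\,\psi_{\lambda,x}(v')}$, one for each pair $u'\le_{u,v}v'$.

(2) Let $\lambda,\lambda'$ be deep and let $x,x'\in W_0$. Taking $z=u$ in the definition shows that $\<\lambda',\beta\>\ge2$ for all $\beta\in\Phi^+$. So $\lambda+\lambda'$ is deep, and $y=xt^{-\lambda'}$ has length $\ell(x)+\<\lambda',2\rho\>$ by Lemma~\ref{lem:length}. For all $z\in[u,v]_{\tilt}$ we have
\[
\psi_{\lambda,x}(z)\,y=\psi_{\lambda+\lambda',1}(z),
\]
and the lengths add by \eqref{eq:psi-length}. By Proposition~\ref{prop:interval}, the elements $\psi_{\lambda,x}(z)$ exhaust the Bruhat interval that defines $X_{\lambda,x}$. Theorem~\ref{thm:translation} therefore gives a label-preserving isomorphism $X_{\lambda,x}\cong X_{\lambda+\lambda',1}$. By symmetry, there is also one from $X_{\lambda',x'}$ to $X_{\lambda+\lambda',1}$.

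(3) Let $u\le v$. By (2), we may take $x=1$. By \S\ref{sec:qbg}, we have $[u,v]_{\tilt}=[u,v]$ and $\psi_{\lambda,1}(z)=z\,t^{-\lambda}$. The lengths add by Lemma~\ref{lem:length}, so Theorem~\ref{thm:translation} gives a label-preserving isomorphism $\tB_{u,v}\cong X_{\lambda,1}$. Finally, $G/B$ is the closed subvariety $G[[\epsilon]]/\CI$ of $\tB$. For $z\in W_0$ we have $C_z=B\dot zB/B$ and $C^z\cap G/B=B^-\dot zB/B$. Hence $\tB_{u,v}=\CB_{u,v}$, with the same strata.
\end{proof}

\begin{remark}
The family $X_{\lambda,x}$ also contains the type III models mentioned in \cite[Remark~3.10]{HY26}. These use the map $z\mapsto zt^{-(\mu-\wt(z,x))}x^{-1}$, where $v$ lies on a shortest path from $u$ to $x$. On $[u,v]_{\tilt}$ this map is $\psi_{\lambda,x}$ with $\lambda=\mu-\wt(u,x)$, and $\lambda$ is deep by the estimate in \S\ref{sec:realization}, since Cartan integers are at most $2$. So these models are isomorphic to $\CT^{\mu,x}_{u,v}$ as well, with their labels.
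\end{remark}

\end{document}
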